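\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\Q}{{\cal Q}}
\newcommand{\Lop}{{\cal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Switching exponent near bifurcation points in extended systems driven by non-Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the exponent of the rate of switching induced by Poisson noise in a $d$-dimensional system close to a bifurcation point. It is set by the smallest localized burst of pulses that destabilizes the system. Apart from a logarithmic factor, it depends on the distance $\eta$ to a saddle-node point as $\eta^{1/4}$ for $d=1$ and as $1/\ln(1/\eta)$ for $d=2$, in place of the law $\eta^{1/2}$ known for a single soft mode. For $d\geq 3$ it does not vanish at the bifurcation point, and the single-mode law can fail even in a sample much smaller than the correlation length. For a subcritical pitchfork bifurcation the critical dimension is one. Weak Gaussian noise takes over close to the saddle-node point, and for $2\leq d\leq 5$ the crossover sharpens into a kink.
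\end{abstract}

\maketitle

When a parameter approaches a value at which a stable state disappears, the system slows down and noise drives it out of this state more and more easily. The rate of such switching has the form $W\propto\exp(-\Q)$. The dependence of the switching exponent $\Q$ on the distance $\eta$ to the bifurcation point is largely independent of the nature of the system. For Gaussian noise and a single soft mode, $\Q\propto\eta^{3/2}$ near a saddle-node bifurcation \cite{Kurkijarvi,DK}. An extended system switches by nucleation, and in $d$ dimensions the law becomes $\Q\propto\eta^{(6-d)/4}$. It is universal for $d<6$ \cite{Unger,Muratov} and carries over to systems without detailed balance \cite{Elgart,Meerson,Lequin}.

For non-Gaussian noise the scaling is known for a single mode. Billings {\it et al.} \cite{Billings} found that Poisson noise gives $\Q\propto\eta^{1/2}$, up to a large logarithmic factor, and that weak Gaussian noise restores the conventional law at small $\eta$. The square-root law is consistent with measurements on micromechanical resonators \cite{Zou}. The prefactor \cite{Dykman2010} and general distributions of the pulse areas \cite{Baule,Imkeller} have also been studied for one variable. For many degrees of freedom there are large deviation principles \cite{Budhiraja}, exit times for heavy-tailed noise \cite{Debussche}, and a numerical method for finding optimal paths \cite{Pan}. To our knowledge the scaling has not been found for an extended system, although photons and electrons arrive at definite places as well as at definite times.

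In this paper we obtain the switching exponent for Poisson noise in any dimension, with proofs. The law of Ref.~\onlinecite{Billings} is the case $d=0$. We show that it changes for every $d\geq1$, and that for a saddle-node bifurcation the upper critical dimension is two rather than six. Above it the exponent stays finite as $\eta\to0$. We also determine when a finite sample can be described by its soft mode, and we find how Gaussian noise takes over.

Near the bifurcation point the field obeys the equation $\partial_tq=\nabla^2q-U'(q)+f$. Here $U=\eta q-q^3/3$ for the saddle-node bifurcation and $U=\eta q^2/2-q^4/4$ for the subcritical pitchfork bifurcation. For the deviation $u$ of $q$ from the stable state,
\begin{equation}
\label{eq:model}
\Lop u=u^k+f,\qquad \Lop=\partial_t-\nabla^2+a,
\end{equation}
with $k=2$, $a=2\eta^{1/2}$ in the first case and $k=3$, $a=\eta$ in the second. The relaxation time is $t_r=1/a$, the correlation length is $t_r^{1/2}$, and the unstable uniform state lies at $u=b\equiv a^{1/(k-1)}$. The system starts from $u=0$. It switches at the time $T$ when $u$ blows up, that is, leaves the range of the normal form. By saying that the exponent is $\Q$ we mean that $\ln(T/t_r)/\Q\to1$ in probability in the weak-noise limit. Inequalities for $\Q$ are understood in the same sense.

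The Poisson noise is a sequence of localized pulses,
\begin{equation}
\label{eq:noise}
f_P=\sum_n g_n\,p_\sigma(x-x_n)\,\delta(t-t_n),
\end{equation}
where $p_s(x)=(4\pi s)^{-d/2}\exp(-x^2/4s)$ and $\sigma^{1/2}$ is the pulse width. The pulses arrive independently, with density $\nu$ per unit time and volume. Their centers lie in a cube $\Omega$ of volume $V$ in an infinite medium; periodic samples are considered later. We assume $\sigma\leq t_r$ and $V\geq t_r^{d/2}$. Unless stated otherwise, all pulse areas are equal, $g_n=g>0$. The Gaussian noise is the spatial convolution $f_G=p_\sigma*\zeta$, where $\zeta$ is white in $\Omega$, $\langle\zeta(x,t)\zeta(x',t')\rangle=2D\delta(x-x')\delta(t-t')$. For $d=0$ we set $p_s=V=1$.

The mechanism of switching by Poisson noise is easy to see. The probability of $n$ pulses arriving together falls off as $\exp(-n\ln n)$, and the size of the region where they land enters only the argument of the logarithm. To leading order it therefore costs nothing to concentrate the pulses, as in the theory of Lifshitz tails \cite{Lifshitz}. The nonlinearity, on the other hand, rewards concentration. The most probable fluctuation is then a burst at one place and time. Let $M=M(a,\sigma)$ be its critical area, the supremum of the $m$ for which the noise-free solution starting from $u=mp_\sigma$ exists for all time. We will show that the exponent is
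\begin{equation}
\label{eq:QP}
\Q_P=n_0\ln(n_0/N),\quad n_0=M/g,\quad N=\nu Vt_r .
\end{equation}

To estimate $M$, note that a spreading spot of area $m$ has height $\sim mt^{-d/2}$. For $\sigma\lesssim t\lesssim t_r$ the nonlinearity increases its area at a rate
\[
\dot m\sim m^kt^{-d/d_c},\qquad d_c=2/(k-1).
\]
For $d<d_c$ the growth comes from $t\sim t_r$, and $M\sim bt_r^{d/2}$. For $d>d_c$ it comes from $t\sim\sigma$, when the spot is too small to sense the distance to the bifurcation point. For $d=d_c$ all time scales contribute equally. The dimension $d_c$ is the one found by Fujita for blow-up at $a=0$ \cite{Fujita,Hayakawa}. The precise result for $\eta\to0$ is, for the saddle-node bifurcation,
\begin{equation}
\label{eq:Msn}
M\simeq\begin{cases}
2\eta^{1/2},&d=0,\\
\sqrt2\,\mu_1\,\eta^{1/4},&d=1,\\
16\pi/\ln(1/\eta),&d=2,\\
\mu_d\,\sigma^{d/2-1},&d\geq3,
\end{cases}
\end{equation}
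and for the pitchfork bifurcation,
\begin{equation}
\label{eq:Mpf}
M\simeq\begin{cases}
\eta^{1/2},&d=0,\\
\left[2\pi\sqrt3/\ln(1/\eta)\right]^{1/2},&d=1,\\
\mu_d'\,\sigma^{(d-1)/2},&d\geq2.
\end{cases}
\end{equation}
The sign $\simeq$ means that the ratio tends to one. The numbers $\mu_d,\mu_d'$ are positive, and $2\leq\mu_1\leq9\pi/8$.

Equation (\ref{eq:QP}) holds in any limit in which
\begin{equation}
\label{eq:conditions}
n_0\to\infty,\quad \frac{n_0}{N}\to\infty,\quad
\ln\frac{Vt_r}{s_0^{1+d/2}}=o\Bigl(\ln\frac{n_0}{N}\Bigr),
\end{equation}
where $s_0=t_r$ for $d<d_c$ and $s_0=\sigma$ for $d\geq d_c$. These conditions are met for $g\to0$ with the other parameters fixed, but they also allow $\eta$ to decrease along with the noise. For $d<d_c$ and $V\sim t_r^{d/2}$ the last condition follows from the second one, and $n_0/N\sim ab/\nu g$ is the argument of the logarithm found in Ref.~\onlinecite{Billings}.

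Gaussian noise is expensive to concentrate. It creates a nucleus as large as the correlation length, and for $k=2$, $d\leq5$ its exponent is $\Q_G=S/D$ with $S\sim\eta^{(6-d)/4}$. If both noises act and $g,D\to0$ with the other parameters fixed, we find for these $k$ and $d$
\begin{equation}
\label{eq:mixed}
\min_{0\leq y\leq1}\bigl[y\Q_P+(1-y)^2\Q_G\bigr]\leq\Q\leq\min(\Q_P,\Q_G).
\end{equation}
The left-hand side equals $\Q_P-\Q_P^2/4\Q_G$ for $\Q_P\leq2\Q_G$ and $\Q_G$ otherwise. It is thus never less than $3/4$ of the right-hand side, and the takeover by Gaussian noise is complete once $\Q_P\geq2\Q_G$. For $d\geq d_c$ the burst and the nucleus have very different sizes and cannot help each other. Taking the weak-noise limit first, we obtain
\begin{equation}
\label{eq:kink}
\Q\simeq\min(\Q_P,\Q_G),\qquad \eta\to0,\quad 2\leq d\leq5 .
\end{equation}

We turn to the proofs. Below, $\eps$ is an arbitrary small number and $\delta$ is a small number chosen depending on $\eps$. The positive constants $c,C$ depend only on $d$, $k$ and $\eps$. A force or an initial condition is called safe if the solution does not blow up. We rely on the comparison principle \cite{QS}. A supersolution is a function $w$, bounded on finite time intervals, that obeys $\Lop w\geq w^k+f$ or the corresponding integral inequality; it stays above $u$ if it starts above $u$. Also, $u$ is never below the linear response $Z=\Lop^{-1}f$, so it can blow up only upward.

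The function $u^k$ is convex, since for $k=3$ we consider only $f\geq0$ and hence $u\geq0$. An average of solutions is therefore a supersolution for the averaged force, and safe forces form a convex set. A sequence of pulses with total area $Y$ is an average, with weights $g_n/Y$, of single pulses of area $Y$ placed at $(x_n,t_n)$. It follows that {\it every sequence of pulses with total area $Y<M$ is safe}. This is the exact sense in which a single burst is optimal.

We need two more standard facts. For $u,f\geq0$, the function $y(t')=(p_{s-t'}*u)(x,t+t')$ obeys $\dot y\geq y^k-ay$ by Jensen's inequality \cite{Fujita}. Therefore $u$ blows up if
\begin{equation}
\label{eq:criterion}
(p_s*u)^{k-1}>a+1/s
\end{equation}
for some $x,t,s$. Next, the inequality $(x-x')^2/s'\leq x^2/s+x'^2/(s'-s)$ gives, for $s'>s$, the Harnack bound
\begin{equation}
\label{eq:harnack}
p_{s'}(x-x')\geq(s/s')^{d/2}e^{-x'^2/4(s'-s)}\,p_s(x).
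\end{equation}

We first calculate the critical area. It is finite by Eq.~(\ref{eq:criterion}), and rescaling Eq.~(\ref{eq:model}) gives
\begin{equation}
\label{eq:scaling}
M(a,\sigma)=b\,t_r^{d/2}\,M(1,a\sigma).
\end{equation}
It is nondecreasing in $a$ by comparison. It is also nondecreasing in $\sigma$, because a wider Gaussian is an average of translates of a narrower one. The function $A(t)e^{-at}p_{t+\sigma}$ is a supersolution if $\dot A=A^k[e^{-at}p_{t+\sigma}(0)]^{k-1}$ \cite{Weissler}. Integrating this equation, we obtain
\begin{equation}
\label{eq:I}
M^{1-k}\leq I\equiv(k-1)\int_0^\infty\bigl[e^{-at}p_{t+\sigma}(0)\bigr]^{k-1}dt .
\end{equation}
For $d>d_c$ the integral converges at $a=0$. Hence $M$ decreases to a positive limit, whose dependence on $\sigma$ is fixed by Eq.~(\ref{eq:scaling}). For example, $\mu_3\geq4\pi^{3/2}$. This gives the last lines of Eqs.~(\ref{eq:Msn}) and (\ref{eq:Mpf}). For $d=0$, clearly $M=b$.

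The only other case with $d<d_c$ is $d=1$, $k=2$. The limit $\mu_1=\lim_{s\to0}M(1,s)$ exists by monotonicity, and Eq.~(\ref{eq:I}) gives $\mu_1\geq2$. For an upper bound we use the eigenfunction method \cite{Kaplan}. At $a=1$ the critical nucleus is $\phi=\frac32\sech^2(x/2)$. Its unstable mode $\psi=\sech^3(x/2)$ obeys $\psi''-\psi+2\phi\psi=\frac54\psi$. The quantity $y=\int(u-\phi)\psi\,dx/\int\psi\,dx$ then satisfies $\dot y\geq\frac54y+y^2$ and blows up if $y(0)>0$. Thus $\mu_1\leq\int\phi\psi\,dx=9\pi/8$.

At $d=d_c$ the nonlinearity is marginal \cite{Bricmont}, and the lifetime of a small spot at $a=0$ is known to be exponential in $m^{1-k}$ \cite{LeeNi}. We need the coefficient and the effect of damping. We set $\sigma=1$ and place the pulse at $t=1$, so that
\begin{equation}
\label{eq:duhamel}
u(t)=e^{-a(t-1)}mp_t+\int_1^te^{-a(t-t')}p_{t-t'}*u^k(t')\,dt' .
\end{equation}
In this dimension
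\[
p_t^k=(\beta/t)\,p_{t/k},\qquad\beta=k^{-d/2}/4\pi .
\]
We will show that the threshold value of $R=(k-1)\beta m^{k-1}\ln(1/a)$ tends to one as $a\to0$. This gives the logarithmic lines of Eqs.~(\ref{eq:Msn}) and (\ref{eq:Mpf}).

Let $R\leq1-\eps$. Define $A(t)$ by $t\dot A=\beta A^k$ and $A(1)=(1+\delta)m$. For small $\delta$ we have $A\leq Cm$ on the interval $1\leq t\leq1/a$. By Eq.~(\ref{eq:harnack}), $p_{t-t'+t'/k}\leq(1+Ct'/t)p_t$. If $Ap_t$ is substituted for $u$, the right-hand side of Eq.~(\ref{eq:duhamel}) is therefore at most
\[
p_t\Bigl[m+\beta\int_1^t\!A^k\Bigl(\frac1{t'}+\frac Ct\Bigr)dt'\Bigr]\leq p_t\bigl[A-\delta m+CA^k\bigr].
\]
This is below $Ap_t$, since $m\to0$. Hence
\begin{equation}
\label{eq:subcritical}
u\leq Cmp_t,\qquad1\leq t\leq1/a .
\end{equation}
At $t=1/a$ this gives $u\leq Cmb<b$, so the pulse is safe.

Now let $R=1+\eps$ and suppose that the pulse is safe. Set $\rho=1-\delta$ and $A(t)=\inf_xu(x,t)/p_{\rho t}(x)$. For $t'\leq\delta t$ the number $t-t'+\rho t'/k$ lies between $\rho t$ and $t$. Equations (\ref{eq:harnack}) and (\ref{eq:duhamel}) then give, for $t\leq\delta/a$,
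\[
A(t)\geq B(t)\equiv\gamma\Bigl[m+\beta\int_1^{\max(1,\delta t)}A^k\frac{dt'}{t'}\Bigr],
\]
where $\gamma=e^{-\delta}\rho^{d/2}$. The function $B$ is nondecreasing, and for $t''>t\geq1$
\[
B(t''/\delta)\geq B(t)+\gamma\beta B^k(t)\ln(t''/t).
\]
Once $B$ has reached $B_j=\gamma m(1+\delta)^j$, it therefore reaches $B_{j+1}$ after $\ln t$ has grown by at most $\ln(1/\delta)+\delta/(\gamma\beta B_j^{k-1})$. Summing over $j$, we find that $B$ exceeds $17\pi$ at a time $t$ with
\[
\ln t\leq\frac{1+O(\delta)}{(k-1)\beta m^{k-1}}+C\ln\frac1m .
\]
For small $\delta$ and $a\to0$ this time is less than $\delta/a$. There $(p_t*u)^{k-1}\geq17/8t>a+1/t$ at $x=0$, and $u$ blows up by Eq.~(\ref{eq:criterion}). This contradiction completes the proof of Eqs.~(\ref{eq:Msn}) and (\ref{eq:Mpf}).

To pass from $M$ to the switching time, we must show that noise cannot accumulate over times much longer than $t_r$. We cover the time axis by overlapping windows $[j\tau,(j+2)\tau]$, $j\geq-1$, and set $f=0$ for $t<0$. Let $u_j$ be the solution that starts from zero at the beginning of window $j$ and is driven by the amplified force $f/(1-\eps)$. We claim that, for $\tau=Ct_r$ with a large enough $C$, {\it the system does not switch as long as each $u_j$ survives its window}.

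The proof uses a partition of unity, as in the localization method for Schr\"odinger operators \cite{Simon}. Let $\chi_j=\sin^2[\pi(t-j\tau)/2\tau]$ in window $j$ and $\chi_j=0$ outside it, so that $\sum_j\chi_j=1$. Consider
\[
w=(1-\eps)\sum_j\chi_ju_j+\eps b/4 .
\]
This is an average, with weights $1-\eps/2$ and $\eps/2$, of $\kappa\sum_j\chi_ju_j$ and $b/2$, where $\kappa=(1-\eps)/(1-\eps/2)<1$. By convexity and the identity $b^k=ab$,
\begin{align*}
&\Lop w-w^k-f\geq\eps ab/8\\
&\quad+(1-\eps)\sum_j\bigl[(1-\kappa^{k-1})\chi_j|u_j|^k-|\dot\chi_ju_j|\bigr].
\end{align*}
Since $|\dot\chi_j|^k\leq(\pi/\tau)^k\chi_j$, Young's inequality bounds each bracket from below by $-C\tau^{-k/(k-1)}$. At most two brackets are nonzero, and $ab=t_r^{-k/(k-1)}$. For large $\tau/t_r$ the function $w$ is thus a supersolution, which proves the claim.

The claim has two consequences. First, a single pulse whose area exceeds the critical one by a factor greater than $1/(1-\eps)$ blows up within time $2\tau$. Otherwise this pulse, multiplied by $1-\eps$, would be safe. Second, if $P_\eps$ is the probability that $u_0$ does not survive its window, then
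\begin{equation}
\label{eq:windows}
\Prob(T\leq t)\leq(t/t_r+2)P_\eps .
\end{equation}
This holds for Poisson noise, and for $k=2$ also in the presence of Gaussian noise.

We now show that a burst need not be perfectly concentrated. Take $s=\sigma$ for $d\geq d_c$ and $s=\max(\sigma,\delta t_r)$ for $d<d_c$. Then $M(a,s)/M\to1$ as $\delta\to0$, uniformly in $a$. For $d<d_c$ this follows from Eq.~(\ref{eq:scaling}), because $M(1,s)$ has a positive limit at $s=0$. Suppose that pulses of total area $Y$ land in the cell $|x_n|\leq\delta s^{1/2}$, $0\leq t_n\leq\delta s$, at the center of $\Omega$. At the time $t=(1+2\delta)s-\sigma\leq3\delta t_r$, the linear response to pulse $n$ is $g_ne^{-a(t-t_n)}p_{s_n}(x-x_n)$, with $1+\delta\leq s_n/s\leq1+2\delta$. By Eq.~(\ref{eq:harnack}),
\[
u\geq[1-O(\delta)]\,Yp_s .
\]
If $Y\geq(1+\eps)M$ and $\delta$ is small, the system therefore switches within time $Ct_r$. Other pulses can only help, and cells separated in time by $t_r$ are independent.

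Let $Y(v)$ be the total area of the pulses in a space-time region of volume $v$. Recalling that an area below $M$ is safe, we arrive at the bounds
\begin{align}
\Prob(T\leq t)&\leq(t/t_r+2)\,P_-,\nonumber\\
\Prob(T>t+Ct_r)&\leq\exp\bigl(-\lfloor t/t_r\rfloor P_+\bigr),
\label{eq:sandwich}
\end{align}
where
\begin{align*}
P_-&=\Prob\bigl[Y(CVt_r)\geq(1-\eps)M\bigr],\\
P_+&=\Prob\bigl[Y(cs_0^{1+d/2})\geq(1+\eps)M\bigr].
\end{align*}
They involve no limit and hold for any independent, identically distributed areas $g_n>0$.

For $g_n=g$, the Chernoff bound gives $P_-\leq(CN/n)^n$ with $n=(1-\eps)n_0$. A single term of the Poisson distribution gives $P_+\geq(N'/n')^{n'}e^{-N'}$, with $n'=\lceil(1+\eps)n_0\rceil$ and $N'=c\nu s_0^{1+d/2}\leq N$. Under the conditions (\ref{eq:conditions}) both bounds are $\exp\{-[1+O(\eps)]\Q_P\}$, which proves Eq.~(\ref{eq:QP}).

For exponentially distributed areas with mean $g$, one has instead $P_-\leq\exp[CN-(1-\eps)^2M/g]$ and $P_+\geq(1-e^{-N'})\exp[-(1+\eps)M/g]$. For $g\to0$ the exponent is then $M/g$, so it follows Eqs.~(\ref{eq:Msn}) and (\ref{eq:Mpf}) without an additional logarithm.

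The same argument applies to a periodic sample of any fixed size $L$, with $V=L^d$, $s=\sigma$, and periodized Gaussians. For $g\to0$ it gives Eq.~(\ref{eq:QP}) with $M$ replaced by the critical area $M_L$ of the sample. The single-mode theory assumes that a pulse just shifts the uniform mode by $g/L^d$, and so predicts $M_L=bL^d$.

We have $M_L\leq bL^d$, because the spatial mean $y$ of $u$ obeys $\dot y\geq y^k-ay$. We also have $M_L\leq M$, because a periodized pulse lies above a single one. Conversely, the periodized $p_t(0)$ is at most $[L^{-1}+(4\pi t)^{-1/2}]^d$, so that the supersolution used in Eq.~(\ref{eq:I}) gives
\[
M_L^{1-k}\leq(1+\eps)(bL^d)^{1-k}+CI .
\]
Evaluating $I$ and comparing it with the results for $M$, we find $I\leq CM^{1-k}$ in all dimensions. Therefore
\begin{equation}
\label{eq:finite}
c\min(M,bL^d)\leq M_L\leq\min(M,bL^d),
\end{equation}
and $M_L\simeq bL^d$ for $bL^d\ll M$.

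The condition $bL^d\ll M$ can be much stronger than the usual requirement $aL^2\ll1$ that the nonuniform modes be fast. For a saddle-node bifurcation in three dimensions, the range
\[
\sigma^{1/2}/L^3\ll a\ll1/L^2
\]
has a well separated soft mode. Yet the single-mode theory overestimates $\Q$ there by a large factor of order $aL^3/\sigma^{1/2}$. The burst excites the fast modes so strongly that they become nonlinear before they relax.

We now return to the infinite medium and add Gaussian noise, for $k=2$ and $d\leq5$. The action of a force $p_\sigma*\zeta$, with $\zeta$ supported in $\Omega$, is $\frac14\int\zeta^2dx\,dt$. We define $S$ as the infimum of the action over unsafe forces. It has the familiar scaling \cite{Unger,Muratov}
\begin{equation}
\label{eq:S}
c\,a^{3-d/2}\leq S\leq C\,a^{3-d/2}.
\end{equation}
To verify this we rescale to $a=1$. A large constant $\zeta$ acting in a unit cube for unit time leads to Eq.~(\ref{eq:criterion}), which gives the upper bound. For the lower bound, note that the Green function $G=e^{-t}p_t$ belongs to $L^{4/3}$ in space-time for $d<6$. By Young's inequality, iteration of $v=\Lop^{-1}(|\zeta|+v^2)$ converges in $L^4$ if $4\|G\|_{4/3}^2\|\zeta\|_2\leq1$. Then $p_\sigma*v$ is a supersolution by convexity. It is bounded because $p_\sigma*G\in L^2$.

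On a fixed time interval we write $u=Z+w$, where $\Lop w=(Z+w)^2$ and $w$ starts from zero. We call the linear response $Z$ safe if $w$ survives the interval. Safe responses form a convex set. It contains all $Z$ with $|Z|\leq a/4$, for which $w=a/4$ is a supersolution. Consequently, if $|Z'|\leq\eps a/4$,
\begin{align}
Z\text{ safe}&\ \Rightarrow\ (1-\eps)Z+Z'\text{ safe},\nonumber\\
Z\text{ unsafe}&\ \Rightarrow\ (1+\eps)Z+Z'\text{ unsafe}.
\label{eq:robust}
\end{align}

We apply to the response $Z_G=\Lop^{-1}f_G$ the large deviation theorem for Gaussian measures \cite{Ledoux}, in the supremum norm. For fixed $r>0$ and $D\to0$ it states the following. The probability that $Z_G$ lies within $r$ of the response to a given force of action $S'$ is at least $\exp\{-[S'+o(1)]/D\}$. The probability that $Z_G$ is farther than $r$ from the responses to all forces of action $\leq S'$ is at most $\exp\{-[S'-o(1)]/D\}$.

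For one window, let $\lambda M$ be the total area of the pulses. Let $\lambda'^2S$, with $\lambda'\geq0$, be the infimum of the action over the forces whose response is within $\eps a/8$ of $Z_G$. The variables $\lambda$ and $\lambda'$ are independent, and for fixed $y\geq0$
\begin{align*}
\Prob(\lambda\geq y)&\leq e^{-y\Q_P[1-o(1)]},\\
\Prob(\lambda'\geq y)&\leq e^{-y^2\Q_G[1-o(1)]}.
\end{align*}
By convexity, pulses of area $yM$ and a force of action $y'^2S$ are safe together if $y+y'<1$. By Eq.~(\ref{eq:robust}), $u_0$ can then blow up in its window only if $\lambda+\lambda'\geq(1-\eps)^2$. This event is covered by finitely many events $\{\lambda\geq y,\lambda'\geq y'\}$ with $y+y'\geq1-3\eps$. Equation (\ref{eq:windows}) now gives the lower bound in Eq.~(\ref{eq:mixed}).

For the upper bound we divide time into trial intervals of a large fixed length. At the start of each one, $u$ is no less than the response to all the earlier Gaussian noise. The mean square of any Sobolev norm of this response is $O(D)$ uniformly in time. Its supremum is thus below any fixed $r$ with probability $1-o(1)$.

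Call a trial favorable in either of two cases. In the first, the response to the Gaussian noise of this interval is within $r$ of $1+\eps$ times the response to a fixed unsafe force of action $\leq(1+\eps)S$. In the second, that response is smaller than $r$ and a cell contains pulses of area $(1+\eps)^2M$. For $r=\eps a/8$, comparison and Eq.~(\ref{eq:robust}) show that a favorable trial with a small initial response ends in switching. Its probability $P$ is at least $\exp\{-[1+O(\eps)]\min(\Q_P,\Q_G)\}$, and it is independent of the past. Among $K/P$ trials, one is favorable with probability at least $1-e^{-K}$. The expected number of favorable trials with a large initial response is $K\,o(1)$. Since $K$ is arbitrary, Eq.~(\ref{eq:mixed}) follows.

It remains to prove Eq.~(\ref{eq:kink}). We set $\sigma=1$ and show that, for small $a$, pulses of total area $(1-\eps)^2M$ and a force $f_1=p_1*\zeta$ of action less than $(1-\eps)^4S$ are safe together. A window can then fail only if $\max(\lambda,\lambda')\geq1-O(\eps)$, and Eq.~(\ref{eq:windows}) gives the result. By convexity and comparison we may assume that there is a single pulse, placed at $t=1$, and that $\zeta\geq0$. Let $u_P$ be the solution for a pulse of area $(1-\eps)M$, and let $u_G$ be the solution for the force $f_1/(1-\eps)$.

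The field $u_G$ is uniformly small. To see this we adapt the concave transformation of Ref.~\onlinecite{Brezis}. Let $Z+w$ be the solution for a safe force $f\geq0$, and let $z=\sup Z$. For $0<\theta<1$ define $\Phi(w)$ by
\[
\frac1{\theta z+\Phi}=\frac1{z+w}+\frac{1-\theta}{\theta z}.
\]
This function is concave, with $\Phi(0)=0$, $\Phi\leq\theta w$, and $\Phi'=(\theta z+\Phi)^2/(z+w)^2$. The ratio $(\theta Z+\Phi)/(Z+w)$ is nondecreasing in $Z$, and therefore
\[
\Lop\Phi\geq\Phi'\,(Z+w)^2\geq(\theta Z+\Phi)^2 .
\]
The solution for the force $\theta f$ is thus at most $\theta Z+\Phi\leq\theta z/(1-\theta)$. We take $f=f_1/(1-\eps)^2$ and $\theta=1-\eps$, and we bound $z$ by the Schwarz inequality. Since $\int e^{-2at}p_{t+1}^2dx\,dt\leq C\ln(1/a)$ for $d\geq2$, Eq.~(\ref{eq:S}) gives
\begin{equation}
\label{eq:uG}
\bar u\equiv\sup u_G\leq Ca^{(6-d)/4}\ln^{1/2}(1/a).
\end{equation}

The pulse, in turn, soon becomes harmless. There is a time $t_1$, with $\bar ut_1\to0$ as $a\to0$, at which $2u_P(t_1)/\eps$ is a safe initial condition. For $d=2$ we take $t_1=a^{\delta-1}$. Then $u_P(t_1)\leq CMp_{t_1}$ by Eq.~(\ref{eq:subcritical}), whereas $M(a,t_1)=M(1,a^\delta)\simeq M/\delta$. A small $\delta$ suffices.

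For $d\geq3$ we need the decay of a subthreshold solution (cf.\ Ref.~\onlinecite{Kawanago}), uniformly in $a$. Let $v_1$ be the solution for a pulse of area $(1-\eps/2)M$. Let $v_2=e^{-a(t-1)}t^{d/2-1}p_t$, which obeys $\Lop v_2\geq v_2^2+v_2/4t$. By concavity, their geometric mean $v=v_1^{1-\alpha}v_2^\alpha$ satisfies
\[
\Lop v\geq v\bigl[(1-\alpha)v_1+\alpha v_2+\alpha/4t\bigr]\geq v^2+\alpha v/4t .
\]
Both $v$ and $t^{-\alpha/4}v$ are therefore supersolutions. As $M$ is bounded, $v\geq u_P$ at $t=1$ for a small $\alpha$ independent of $a$. Hence $u_P\leq t^{-\alpha/4}v$, where $v(t)$ is safe, and we can take $t_1=(2/\eps)^{4/\alpha}$.

We now construct a supersolution for the two forces together. Before the pulse it is $(1-\eps)u_G$. For $1\leq t\leq t_1$ it is $(1-\eps)u_P+B(t)u_G$, with $B(1)=1-\eps$ and $\dot B=B^2\bar u/\eps$. This works because its square is at most $(1-\eps)u_P^2+B^2u_G^2/\eps$. Since $\bar ut_1\to0$, we have $B(t_1)\leq1-\eps/2$. For $t>t_1$ we continue with $(\eps/2)\tilde u+(1-\eps/2)u_G$, where $\tilde u$ is the noise-free solution starting from $2u_P(t_1)/\eps$. This proves Eq.~(\ref{eq:kink}).

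The crossover occurs where $\Q_P\sim\Q_G$. With $\Lambda=\ln(n_0/N)$, Eqs.~(\ref{eq:Msn}) and (\ref{eq:S}) place it at
\[
\frac{D\Lambda}{g}\sim\begin{cases}
\eta,&d=0,1,\\
\eta\ln(1/\eta),&d=2,\\
\sigma^{1-d/2}\eta^{(6-d)/4},&3\leq d\leq5.
\end{cases}
\]
For $d\geq2$ the range dominated by weak Gaussian noise is narrower than the single-mode theory suggests. In three dimensions, as $\eta$ decreases, the exponent first levels off, apart from the logarithm. It then turns abruptly to the law $\eta^{3/4}$, in contrast to the smooth crossover found for one mode \cite{Billings}.

For $d\leq d_c$ the height $Mp_\sigma(0)$ of the critical burst vanishes with $\eta$, and the pulse width drops out of $M$. For $d>d_c$ the height stays of order $\sigma^{-1/(k-1)}$. The limiting value of $M$ is then not universal, and the normal form gives it quantitatively only for wide pulses. The positivity of the limit is more general, since Eq.~(\ref{eq:I}) uses only an upper bound on the nonlinearity. We have not found the prefactor of $W$, the exact values of $\mu_d$ and $\mu'_d$, or the sharp exponent where the last condition in Eq.~(\ref{eq:conditions}) fails. The supercritical pitchfork bifurcation, for which the nonlinearity is not convex, is also left open.

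In conclusion, Poisson noise switches an extended system by a localized burst, and the switching exponent is proportional to the critical area of this burst. The square-root scaling with the distance to the bifurcation point holds for zero-dimensional systems and sufficiently small samples. Near a saddle-node point it is replaced by a quarter-power law in one dimension and by an inverse logarithm in two, while in three dimensions the exponent remains finite. Gaussian noise still takes over closest to the bifurcation point, and in dimensions two to five it does so through a kink in the exponent.

\end{document}
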